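\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Complete LU classification and enumeration of STU black holes with eight integer charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{LCLL}, Li, Cheng, Li and Li divided the STU black holes with eight integer charges into six SLOCC families, and divided the GHZ and W families further under LU. However, their LU families are finite in number and do not separate LU classes. In this paper we give the complete LU classification. We determine which LU classes of three qubits contain a black hole, and we give a product formula for the exact number of black holes in each class. We then count the black holes and the LU classes of all six families asymptotically, with explicit constants. When the sum of the squared charges is at most $X$, the number of GHZ classes grows as $X^4$ and the number of W classes as $X^2\log^3X$. In particular, Cayley's hyperdeterminant has $(27/4\pi+o(1))X^2\log^3X$ integer zeros in this range.
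\end{abstract}

\section{Introduction}

The pure states of three qubits form six SLOCC classes: GHZ, W, A-BC, B-AC, C-AB and A-B-C \cite{Dur}. Polynomial LU invariants were given in \cite{Sudbery}, and Ac\'{\i}n et al.\ obtained a complete set together with a canonical form \cite{Acin}. For real amplitudes, Wootters expressed the tangles through the signed hyperdeterminant \cite{Wootters}. Perdomo gave a normal form under local orthogonal gates, and pointed out that LU equivalent real states need not be related by such gates \cite{Perdomo}.

In \cite{Duff}, Duff wrote the entropy of the STU black hole through the hyperdeterminant of a three-qubit state whose coefficients are the charges. Kallosh and Linde matched large and small black holes with SLOCC classes \cite{Linde}, and these classes were described by covariants in \cite{Borsten}. Li, Cheng, Li and Li divided the four-charge black holes into seven families under LU \cite{seven}. For eight charges, they gave SLOCC criteria, and divided the GHZ and W black holes into five or eight families by the vanishing or equality of 2-tangles, entropies and Schmidt coefficients \cite{LCLL}.

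Each of these families is a union of LU classes. The invariants of \cite{Acin} can decide whether two given states are equivalent, but they take no account of the quantization of charges. They do not tell us which classes contain a black hole, how many black holes a class contains, or how many classes occur.

In this paper, we answer these three questions. To our knowledge, Theorems \ref{th:main}, \ref{th:mult}, \ref{th:W} and \ref{th:norm} are new. Theorems \ref{th:slocc} and \ref{th:lu} are preparatory. They put the classifications of \cite{Dur,Borsten} and \cite{Acin} into a form suited to integer charges, and we include their short proofs.

\section{Motivation}

We use the dictionary of \cite{Linde} and of Table 1 in \cite{LCLL}. The black hole with integer charges $p^i,q_i$, not all zero, is the state $\ket\psi=\sum_{j=0}^7c_j\ket j$ with
\[
(c_0,\dots,c_7)=(p^0,-p^1,-p^2,q_3,-p^3,q_2,q_1,q_0).
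\]
Its squared norm and its hyperdeterminant are $n=\sum_jc_j^2$ and
\[
D=(c_0c_7-c_1c_6-c_2c_5+c_3c_4)^2-4(c_0c_3-c_1c_2)(c_4c_7-c_5c_6).
\]
The entropy is $\pi\sqrt{|D|}$, and large BPS black holes have $D<0$. As in \cite{LCLL}, two black holes are SLOCC (LU) equivalent when a product of three invertible (unitary) operators maps one state to the other. Thus $n$ is an LU invariant. Normalized states are treated in Section \ref{sec:norm}.

Throughout, $\ell$ denotes a prime and $v_\ell$ its valuation. We call $\ell$ split if $\ell\equiv1\pmod4$. For each split $\ell$ we fix a Gaussian prime $\varpi_\ell$ of norm $\ell$, and we put $\varpi_2=1+i$. Let
\[
C_{\rm GHZ}=\prod_{\ell\ \rm split}\Big(1-\frac1\ell\Big)^3\Big(1+\frac3\ell\Big),\qquad
C_{\rm W}=\prod_{\ell\ \rm split}\Big(\frac{\ell-1}{\ell+1}\Big)^3\Big(1+\frac6\ell+\frac1{\ell^2}\Big).
\]
All factors are positive and equal to $1+O(\ell^{-2})$, so both products converge to positive numbers. Let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ be Catalan's constant. Let $\mathcal S$ be the set of positive integers that are sums of two squares. By Landau's theorem \cite{Landau}, $\#\{s\in\mathcal S:s\le X\}\sim KX/\sqrt{\log X}$ for a constant $K>0$.

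\begin{theorem}\label{th:main}
As $X\to\infty$, the number of black holes with $n\le X$ in each SLOCC family, and the number of LU classes that they form, are asymptotic to the entries of Table \ref{tb:main}. Both GHZ entries hold with error $O(X^{7/2})$.
\end{theorem}

\begin{table}[!ht]
\caption{Black holes and LU classes with $n\le X$.}\label{tb:main}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{lll}
\toprule
family & black holes & LU classes\\ \midrule
GHZ & $\dfrac{\pi^4}{24}X^4$ & $\dfrac{47\,C_{\rm GHZ}}{8192}\cdot\dfrac{\pi^4}{24}X^4$\\
W & $\dfrac{27}{4\pi}X^2\log^3X$ & $\dfrac{C_{\rm W}}{32\pi}X^2\log^3X$\\
each of A-BC, B-AC, C-AB & $15\,G\,X^2$ & $\dfrac{3K^2}{8}\dfrac{X^2}{\log X}$\\
A-B-C & $\dfrac9{2\pi}X\log^2X$ & $\dfrac{KX}{\sqrt{\log X}}$\\
\bottomrule
\end{tabular}
\end{table}

The rows are proved in Sections \ref{sec:countGHZ}, \ref{sec:countW} and \ref{sec:rest}.

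\section{The SLOCC classification via four Gaussian integers}

Let $\ket\psi$ be a nonzero real state. Apply the matrix $\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$ to each qubit. The new coefficients of $\ket{000},\ket{011},\ket{101},\ket{110}$ are
\begin{equation}\label{z}
\begin{aligned}
z_0&=(c_0-c_3-c_5-c_6)+i(c_4+c_2+c_1-c_7),\\
z_1&=(c_0-c_3+c_5+c_6)+i(c_4-c_2-c_1-c_7),\\
z_2&=(c_0+c_3-c_5+c_6)+i(-c_4+c_2-c_1-c_7),\\
z_3&=(c_0+c_3+c_5-c_6)+i(-c_4-c_2+c_1-c_7),
\end{aligned}
\end{equation}
and the coefficients of $\ket{111},\ket{100},\ket{010},\ket{001}$ are their conjugates. Up to conventions, these are the central charge and the three matter charges at one point of the moduli space; this basis is familiar from \cite{Kol,Levay}. Put
\[
N_j=|z_j|^2,\qquad P=z_0z_1z_2z_3 .
\]
We call $(N;P)$ the \emph{datum} of the state. Any $N_j\ge0$, not all zero, and any $P$ with $|P|^2=N_0N_1N_2N_3$ form the datum of a real state. Also put
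\begin{align*}
U_1&=c_1c_2-c_0c_3+c_5c_6-c_4c_7=p^1p^2-p^0q_3+q_1q_2+p^3q_0,\\
U_2&=c_1c_4-c_0c_5+c_3c_6-c_2c_7=p^1p^3-p^0q_2+q_1q_3+p^2q_0,\\
U_3&=c_2c_4-c_0c_6+c_3c_5-c_1c_7=p^2p^3-p^0q_1+q_2q_3+p^1q_0 .
\end{align*}
Their squares are the $h_k$ of \cite{LCLL}. Expanding Eq.~(\ref{z}) gives
\begin{equation}\label{NU}
\begin{aligned}
N_0&=n+2(U_1+U_2+U_3),&N_1&=n+2(U_1-U_2-U_3),\\
N_2&=n+2(-U_1+U_2-U_3),&N_3&=n+2(-U_1-U_2+U_3).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:id}
Let $\rho_A$ be the unnormalized reduced state of qubit A, and let $\Gamma=\frac14\sum_j|\partial D/\partial c_j|^2$. For every real state,
\begin{align}
\re P&=n^2-4\textstyle\sum_kU_k^2-8D,\label{re}\\
\tfrac1{64}(\im P)^2&=nU_1U_2U_3-\textstyle\sum_{j<k}U_j^2U_k^2+D\big(\tfrac14n^2-\sum_kU_k^2-D\big),\label{im}\\
\det\rho_A&=U_2^2+U_3^2+D,\quad\text{and similarly for B and C},\label{rho}\\
\Gamma&=nD+4U_1U_2U_3.\label{Gamma}
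\end{align}
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the elementary symmetric functions of the $N_j$. By Eq.~(\ref{NU}),
\begin{gather*}
\sigma_1=4n,\qquad \sigma_2=6n^2-8\textstyle\sum U_k^2,\qquad \sigma_1^3-4\sigma_1\sigma_2+8\sigma_3=512\,U_1U_2U_3,\\
\sigma_4=n^4-8n^2\textstyle\sum U_k^2+64nU_1U_2U_3+16\sum U_k^4-32\sum_{j<k}U_j^2U_k^2 .
\end{gather*}
The change of basis multiplies $D$ by $(-2i)^6$. Hence
\[
I:=-64D=\sigma_1^2-4\sigma_2+8\re P,
\]
which gives Eq.~(\ref{re}). Eq.~(\ref{im}) follows from $(\im P)^2=\sigma_4-(\re P)^2$.

In the new basis, $8\rho_A$ has diagonal entries $4n$ and off-diagonal entry $2(z_0z_1+\bar z_2\bar z_3)$. So $64\det\rho_A=16n^2-4(N_0N_1+N_2N_3+2\re P)$. This gives Eq.~(\ref{rho}), which is Wootters' relation \cite{Wootters}.

Finally, $\partial I/\partial\bar z_j=2z_j(2N_j-\sigma_1)+4\prod_{k\ne j}\bar z_k$. Since the map $c\mapsto z$ is twice an isometry,
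\[
\sum_j\Big(\frac{\partial I}{\partial c_j}\Big)^2=16\sum_j\Big|\frac{\partial I}{\partial\bar z_j}\Big|^2=16\big[8(\sigma_1^3-4\sigma_1\sigma_2+8\sigma_3)-4\sigma_1I\big].
\]
This is Eq.~(\ref{Gamma}).
\end{proof}

\begin{theorem}\label{th:slocc}
A black hole is GHZ if and only if $D\neq0$. If $D=0$, it is W when all three $U_k$ are nonzero, and A-B-C when all vanish. It is A-BC, B-AC or C-AB when only $U_1$, $U_2$ or $U_3$, respectively, is nonzero. No other case occurs.
\end{theorem}

\begin{proof}
The GHZ class is $D\ne0$, and the other classes are distinguished by their local ranks \cite{Dur}. For $D=0$, Eq.~(\ref{rho}) gives these ranks. By Eq.~(\ref{im}), if two of the $U_k$ are nonzero then so is the third.
\end{proof}

{\bf Remark 1.} With the above dictionary, the second equation of condition A in Theorem 1 of \cite{LCLL} should read $q_1q_2=-p^3q_0$, as the state $(\ket0+\ket1)^{\otimes3}$ shows.

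\section{The classification of GHZ black holes under LU}

The results of Sections \ref{sec:real} and \ref{sec:int} hold for all six families.

\subsection{LU classification of real states}\label{sec:real}

Rotations of the three qubits multiply $z_j$ by $e^{i\phi_j}$, and all phases with $\sum\phi_j=0$ occur. Hence two real states are related by local rotations exactly when they have the same datum. The reflection $\mathrm{diag}(1,-1)$ on qubit A sends $z$ to $(\bar z_1,\bar z_0,\bar z_3,\bar z_2)$, and similarly for B and C. So the three reflections act on data as the group $\mathcal G$ of order eight generated by the index permutations $(01)(23)$, $(02)(13)$ and by $P\mapsto\bar P$. By Eq.~(\ref{NU}), these permutations change the signs of two of the $U_k$.

There is one more equivalence. Suppose that $P$ is real and $D\ne0$. Choose real $x_j$ with $x_j^2=N_j$ and $x_0x_1x_2x_3=P$. The state with $z=x$ has only the four coefficients $c_0,c_3,c_5,c_6$, and $D=4c_0c_3c_5c_6$. The local unitary $-\mathrm{diag}(1,i)^{\otimes3}$ changes the sign of $c_0$ alone. It replaces $D$ by $-D$ and $x_j$ by
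\[
x_j'=x_j-\tfrac12(x_0+x_1+x_2+x_3).
\]
We call the datum of $x'$ a \emph{mirror} of $(N;P)$.

\begin{theorem}\label{th:lu}
The data of the real states that are LU equivalent to a given real state form one $\mathcal G$-orbit, unless $P$ is real and $D\neq0$. In that case they form two orbits, that of the datum and that of any mirror.
\end{theorem}

\begin{proof}
We have seen that these data belong to equivalent states. Conversely, let $\ket\psi$ and $\ket{\psi'}$ be LU equivalent. They have the same $n$, $|D|$ and local determinants. A local unitary multiplies the polynomial $D$ by a phase, so they also have the same $\Gamma$.

Suppose $D'=D$. Eqs.~(\ref{rho}, \ref{Gamma}) give $U_k'^2=U_k^2$ and $U_1'U_2'U_3'=U_1U_2U_3$. So $U'$ arises from $U$ by an even number of sign changes. By Eqs.~(\ref{NU}, \ref{re}, \ref{im}), the two data lie in one orbit.

Suppose $D'=-D\ne0$. Now $U_k'^2=U_k^2+D$ and $U_1'U_2'U_3'=U_1U_2U_3+nD/2$. Therefore, by Eq.~(\ref{im}),
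\[
0=\big(U_1U_2U_3+\tfrac12nD\big)^2-\prod_k(U_k^2+D)=\tfrac1{64}D(\im P)^2 .
\]
So $P$ is real. A mirror of $\ket\psi$ has hyperdeterminant $D'$, and the first case applies to it and $\ket{\psi'}$.
\end{proof}

{\bf Remark 2.} Four-charge black holes that differ by signs are LU equivalent \cite{seven}. Theorem \ref{th:lu} shows that, up to local orthogonal gates, this is the only way for states with $D<0$ and $D>0$ to be LU equivalent. These exceptional states are the states of type 4d in \cite{Acin}.

\subsection{The black holes in a given LU class}\label{sec:int}

The real and imaginary parts in Eq.~(\ref{z}) are given by Hadamard matrices, of determinant $\pm16$. So integer charges correspond exactly to the lattice
\[
\Lambda=\{z\in\Z[i]^4:\ z_0\equiv z_1\equiv z_2\equiv z_3\ (\mathrm{mod}\ 2),\ \ z_0+z_1+z_2+z_3\equiv0\ (\mathrm{mod}\ 4)\}.
\]
Indeed, the image of $\Z^8$ lies in $\Lambda$, and both have index $16^2$ in $\Z[i]^4$.

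Let $r(N;P)$ be the number of black holes with datum $(N;P)$. Suppose that $N_j\in\mathcal S\cup\{0\}$ and $P\in\Z[i]$. For split $\ell$, let $\mu_\ell$ be the coefficient of $x^{v}$ in
\[
\prod_{N_j\ne0}\big(1+x+\dots+x^{v_\ell(N_j)}\big),
\]
where $v$ is the exponent of $\varpi_\ell$ in $P$. If $P=0$, let $\mu_\ell$ instead be the value of this polynomial at $x=1$. Always $\mu_\ell\ge1$, with equality for all but finitely many $\ell$. Let $b=\min(3,\#\{j:N_j\ne0\})$.

\begin{table}[!ht]
\caption{The condition at the prime 2.}\label{tb:two}
\centering
\begin{tabular}{clll}
\toprule
row & the $N_j$ & further condition & $\vartheta$\\ \midrule
1 & all odd & $P\equiv1\pmod4$ & $1/4$\\
2 & all $\equiv2\pmod4$ & $P/4\equiv-1\pmod{2+2i}$ & $1/4$\\
3 & all $\equiv2\pmod4$ & $P/4\equiv1\pmod{2+2i}$ & $3/4$\\
4 & all $\equiv4\pmod8$ & $P/16\equiv1\pmod2$ & $1$\\
5 & two $\equiv4$ and two $\equiv0\pmod8$ & none & $1/2$\\
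6 & all $\equiv0\pmod8$ & $\sum N_j\equiv0\pmod{16}$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{th:mult}
A datum belongs to a black hole if and only if every $N_j$ is a sum of two integer squares, $P$ is a Gaussian integer, and one row of Table \ref{tb:two} holds. In that case
\[
r(N;P)=4^b\,\vartheta\prod_{\ell\ \rm split}\mu_\ell .
\]
The number of black holes in an LU class is the sum of $r$ over the at most sixteen data given by Theorem \ref{th:lu}.
\end{theorem}

\begin{proof}
The first two conditions are clearly necessary, so assume them. An ideal $(z_j)$ of norm $N_j\neq0$ is determined by the exponents $k_j\in[0,v_\ell(N_j)]$ of the split primes $\varpi_\ell$. If $P\ne0$, the product of the four ideals is $(P)$ exactly when $\sum_jk_j=v$ for every split $\ell$. If $P=0$, there is no constraint. So the ideals can be chosen in $\prod\mu_\ell$ ways. For each choice there are $4^b$ systems of generators with product $P$. We show that the fraction lying in $\Lambda$ is $\vartheta$, and is zero outside the table.

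Since the $z_j$ must be congruent modulo 2, there are three cases. Recall that each Gaussian integer of odd norm is uniquely a unit times a primary one, that is, one congruent to 1 modulo $2+2i$.

(i) All $N_j$ are odd. Write $z_j=u_jy_j$ with $y_j$ primary. Congruence modulo 2 means $u_j=s_ju_0$ with $s_j=\pm1$. Modulo 4, each $y_j-1$ is $0$ or $2+2i$, and hence
\[
\textstyle\sum z_j\equiv u_0\big(\sum s_j+\prod y_j-1\big)\pmod4 .
\]
Here $\sum s_j$ is $0$ or $2$, and $\prod y_j-1$ is $0$ or $2+2i$. So $z\in\Lambda$ exactly when $\prod s_j=1$ and $\prod y_j\equiv1\pmod4$. This forces $P\equiv1\pmod4$. Conversely, if $P\equiv1\pmod 4$, then $P=\prod y_j$, and $16$ of the $64$ systems work.

(ii) All $N_j\equiv2\pmod4$. Write $z_j=(1+i)u_jy_j$ with $y_j$ primary. Then $\prod u_j\equiv-P/4$ modulo $2+2i$, and $z\in\Lambda$ exactly when $2+2i$ divides $\sum u_j$. Up to order, the solutions are $(u,u,u,u)$, $(u,u,-u,-u)$, $(u,u,iu,iu)$ and $(1,i,-1,-i)$. The first two types give $4+12=16$ systems, with product $1$. The last two give $24+24=48$ systems, with product $-1$.

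(iii) All $z_j=2y_j$. The condition is $\sum y_j\equiv0\pmod2$, so an even number of the $y_j$ have odd norm. If all four do, the condition is $\prod y_j\equiv1\pmod2$. If two do, their units can be chosen freely, and half of the choices work. If none does, an even number of the $y_j$ must be $\equiv1+i\pmod2$. These are rows 4, 5 and 6.
\end{proof}

Example 1. The state $\ket{001}+\ket{010}+\ket{100}$ has datum $(9,1,1,1;-3)$. Row 1 gives $r=16$, and the orbit has four data. So its LU class contains $64$ black holes.

Example 2. The state $\ket{000}+\ket{011}+\ket{101}+\ket{110}$ has datum $(4,4,4,4;-16)$, with $r=64$. A mirror is $(16,0,0,0;0)$, with $r=4$ and an orbit of four data. So the class contains $64$ black holes with $D=4$ and $16$ with $D=-4$.

\subsection{The number of LU classes of GHZ black holes}\label{sec:countGHZ}

The ball $n\le X$ contains $\pi^4X^4/24+O(X^{7/2})$ lattice points, and a fixed nonzero polynomial vanishes at only $O(X^{7/2})$ of them. This gives the number of GHZ black holes. It also lets us discard the data with $D=0$, with $P$ real, or with two equal $N_j$. By Theorem \ref{th:lu}, every remaining LU class has exactly eight data. It therefore suffices to show that the number $T(X)$ of data of black holes with $P\ne0$ and $\sum N_j\le4X$ satisfies
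\begin{equation}\label{T}
T(X)=\frac{47}{1024}\,C_{\rm GHZ}\,\frac{\pi^4}{24}X^4+O(X^{7/2}).
\end{equation}

Let $\iota(m)$ be the number of ideals of $\Z[i]$ of norm $m$. Put $g(N)=\iota(N_0N_1N_2N_3)$ if all $N_j\in\mathcal S$, and $g(N)=0$ otherwise. This counts the possible ideals $(P)$. Let $\gamma(N)$ be the number of generators of such an ideal that satisfy Table \ref{tb:two}.
\begin{itemize}
\item For odd $N_j$, $\gamma=1$ if $\prod N_j\equiv1\pmod8$, and $\gamma=0$ otherwise. This is because a primary number is $\equiv1\pmod 4$ exactly when its norm is $\equiv1\pmod8$.
\item For rows 2 and 3 together, and for row 4, $\gamma=2$.
\item For rows 5 and 6, $\gamma=4$. In all other cases $\gamma=0$.
\end{itemize}
By Theorem \ref{th:mult}, $T(X)=\sum_{\sum N_j\le4X}\gamma(N)g(N)$.

The function $g$ is multiplicative in four variables. Write it as the Dirichlet convolution of a function $h$ with $\prod_j\iota(N_j)$. The two functions agree at nonsplit primes, so $h(d)=0$ unless all $d_j$ are products of split primes. At a split prime the generating series of $h$ is
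\[
\prod_j(1-x_j)^2\sum_{e_0,\dots,e_3\ge0}\Big(1+\sum_je_j\Big)\prod_jx_j^{e_j}=1-\sigma_2(x)+2\sigma_3(x)-3\sigma_4(x).
\]
It follows that
\begin{equation}\label{h}
\sum_d\frac{h(d)}{d_0d_1d_2d_3}=C_{\rm GHZ},\qquad\sum_d\frac{|h(d)|\max_j\sqrt{d_j}}{d_0d_1d_2d_3}<\infty .
\end{equation}
Choosing generators of the ideals, we get
\[
T(X)=4^{-4}\sum_dh(d)\sum_{\substack{y\in(\Z[i]\setminus0)^4\\ \sum d_j|y_j|^2\le4X}}\gamma\big(d_0|y_0|^2,\dots,d_3|y_3|^2\big).
\]
The inner summand has period 16 in $y$. A Gaussian integer has $v_2(|y|^2)=k$ with density $2^{-k-1}$, and an odd norm is $1$ or $5$ modulo 8 equally often. So the mean of the summand, for every $d$, is
\[
\frac{1/2}{2^4}+\frac2{4^4}+\frac{2+6\cdot4+4/2}{8^4}=\frac{47}{1024}.
\]
The ellipsoid has volume $V_d=\pi^4(4X)^4/(24\,d_0d_1d_2d_3)$. The inner sum equals $\frac{47}{1024}V_d+O(V_d\max_j\sqrt{d_j/X})$. This remains true if some $d_j>4X$, since the sum is then empty. Eq.~(\ref{h}) now gives Eq.~(\ref{T}).

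\section{The classification of W black holes under LU}

The W black holes lie on the hypersurface $D=0$ and fall within the error term above. We count them through a normal form.

\subsection{Parameters for W black holes}

Identify $\Z^2$ with $\Z[i]$. For each primitive vector $a$, put $A=|a|^2$ and fix $a^*\in\Z^2$ with $\det(a,a^*)=1$. Then
\begin{equation}\label{theta}
\frac{a^*}a=\theta(a)+\frac iA,\qquad\theta(a)=\frac\nu A,\qquad\nu^2\equiv-1\pmod A .
\end{equation}
Since $a$ is a greatest common divisor of $A$ and $\nu-i$, each root $\nu$ modulo $A$ comes from exactly four primitive vectors. Also $4\nmid A$, and every odd prime $\ell\mid A$ is split. For such $\ell$, exactly one of $\varpi_\ell,\bar\varpi_\ell$ divides $a$, and $\nu$ modulo $\ell$ determines which.

\begin{lemma}\label{lm:par}
The W black holes are exactly the states
\begin{equation}\label{W}
k\,a_1\otimes a_2\otimes a_3+m_1\,a_1^*\otimes a_2\otimes a_3+m_2\,a_1\otimes a_2^*\otimes a_3+m_3\,a_1\otimes a_2\otimes a_3^*
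\end{equation}
with primitive $a_j$, nonzero integers $m_j$, and $k\in\Z$. Each comes from eight tuples $(a,m,k)$, corresponding to the signs of the $a_j$. With $t=k+\sum_jm_j\theta(a_j)$,
\begin{equation}\label{nW}
n=A_1A_2A_3\Big(t^2+\sum_j\frac{m_j^2}{A_j^2}\Big),\qquad (U_1,U_2,U_3)=(A_1m_2m_3,\,A_2m_1m_3,\,A_3m_1m_2).
\end{equation}
\end{lemma}

\begin{proof}
A state of the W class has the form (\ref{W}) with complex bases and coefficients. Contract its first qubit with a covector $\xi$. The determinant of the resulting matrix is a nonzero multiple of $\xi(a_1)^2$. For a black hole this quadratic form has integer coefficients, so the line of $a_1$ is unique and rational. The same holds for $a_2$ and $a_3$.

Take the $a_j$ primitive. The span of the four tensors in (\ref{W}) depends only on the three lines, and these tensors are part of a basis of $\Z^8$. So $k$ and the $m_j$ are integers. Rotating each $a_j$ to the direction $\ket0$ turns (\ref{W}) into
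\[
\sqrt{A_1A_2A_3}\Big(t\ket{000}+\frac{m_1}{A_1}\ket{100}+\frac{m_2}{A_2}\ket{010}+\frac{m_3}{A_3}\ket{001}\Big).
\]
This gives Eq.~(\ref{nW}) and $D=0$. By Theorem \ref{th:slocc}, the state is W exactly when $m_1m_2m_3\ne0$.
\end{proof}

\subsection{A normal form under LU}

We call a W black hole \emph{reduced at $\ell$} if one of the following holds:
\begin{itemize}
\item[A)] $\ell\nmid A_1A_2A_3$;
\item[B)] $\ell$ divides exactly one $A_j$, and $\ell\nmid m_j$ for this $j$;
\item[C)] $\ell\nmid A_2A_3$, $v_\ell(A_1)=1$, $\varpi_\ell\mid a_1$ and $\ell\mid m_1$.
\end{itemize}
We call it \emph{reduced} if it is reduced at every prime.

\begin{theorem}\label{th:W}
Every W black hole is LU equivalent to a reduced one. Two reduced black holes are LU equivalent if and only if they have the same $A_j$, $|m_j|$ and $|t|$. A class contains exactly $128$ reduced black holes if $t\ne0$, and $64$ if $t=0$.
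\end{theorem}

\begin{proof}
Let $\omega,\omega'$ be Gaussian primes of norm $\ell$. Multiplication by $\omega$ on one qubit is $\sqrt\ell$ times a rotation. Eq.~(\ref{W}) shows that two moves preserve integrality and the LU class.

Move 1. If $\omega\mid a_i$ and $\omega'\mid a_j$ with $i\ne j$, divide these two qubits by $\omega$ and $\omega'$, and multiply the state by $\ell$. This divides both $A_i$ and $A_j$ by $\ell$.

Move 2. If $\omega\mid a_j$ and $\ell\mid m_j$, divide qubit $j$ by $\omega$. The result is integral, with $a_j/\omega$ and $m_j/\ell$ in place of $a_j$ and $m_j$. Then multiply any one qubit by $\omega'$.

Choose a black hole in the class with $A_1A_2A_3$ minimal. By Move 1, the $A_j$ are pairwise coprime. Suppose $\ell\mid\gcd(A_j,m_j)$. If $\ell^2\mid A_j$, then $\omega^2\mid a_j$ for some $\omega$. Move 2 with $\omega'=\bar\omega$ on the same qubit would then replace $a_j$ by $a_j/\omega^2$, contrary to minimality. So $v_\ell(A_j)=1$, and Move 2 with $\omega'=\varpi_\ell$ on the first qubit produces case C. This does not affect the conditions at other primes. So a reduced representative exists.

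By Eq.~(\ref{nW}), $U_1U_2U_3>0$. By Theorem \ref{th:lu}, the class is therefore described exactly by $n$ and the $|U_j|$. Put
\[
d_j=v_\ell\big(U_1U_2U_3/U_j^2\big)=2v_\ell(m_j)+v_\ell(A_1A_2A_3)-2v_\ell(A_j).
\]
In case A, all $d_j$ are even and nonnegative. In case B, exactly one is negative, and it equals $-v_\ell(A_j)$. In case C, all are odd and positive. So the $|U_j|$ determine the $A_j$ and the $|m_j|$, and then $n$ determines $|t|$. The converse follows from Eq.~(\ref{nW}).

Finally, fix one reduced tuple in the class, with roots $\nu_j^0$. Choose the signs of the $m_j$ and of $t$, in $16$ ways if $t\ne0$ and in $8$ ways otherwise. We need roots $\nu_j$ with $\sum m_j\nu_j/A_j\equiv t\pmod1$. As the $A_j$ are coprime, this means $m_j\nu_j\equiv\pm m_j\nu_j^0\pmod{A_j}$, with prescribed signs. In case B this fixes $\nu_j$ modulo the power of $\ell$ in $A_j$. In case C it is vacuous modulo $\ell$, but $\varpi_\ell\mid a_1$ fixes $\nu_1$ modulo $\ell$. So there is exactly one triple of roots. It comes from $4^3$ triples of vectors, and each determines $k$. Dividing by $8$ gives $128$ or $64$.
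\end{proof}

\subsection{The number of W black holes and of their LU classes}\label{sec:countW}

The following lemma is proved in Appendix A.

\begin{lemma}\label{lm:count}
Consider the tuples $(a,m,k)$ of Lemma \ref{lm:par} with $n\le X$.

(i) Restrict the $a_j$ and $m_j$ to fixed residue classes modulo a fixed $Q$. Let $\varrho>0$ be the density of these classes among primitive vectors $a_j$ and integers $m_j$. The number of tuples is asymptotic to $(54/\pi)\varrho X^2\log^3X$.

(ii) The number of tuples for which $\ell$ divides some $\gcd(A_i,A_j)$ with $i\ne j$, or some $\gcd(A_j,m_j)$, is $O(\ell^{-2}X^2\log^3X)$, uniformly in $\ell$ and $X\ge2$.
\end{lemma}

Taking $Q=1$ and dividing by $8$ gives $(27/4\pi+o(1))X^2\log^3X$ W black holes.

Being reduced at $\ell$ is a condition on $(a,m)$ modulo $\ell^2$. For $\ell\equiv3\pmod4$ it always holds. For split $\ell$, a primitive vector is divisible by $\varpi_\ell$ with density $1/(\ell+1)$, and by $\varpi_\ell^2$ with density $1/(\ell(\ell+1))$. With $\beta=(\ell-1)/(\ell+1)$, the cases A, B and C have total density
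\[
\beta^3+3\beta^2\frac2{\ell+1}\Big(1-\frac1\ell\Big)+\beta^2\frac1{\ell+1}\Big(1-\frac1\ell\Big)\frac1\ell=\beta^3\Big(1+\frac6\ell+\frac1{\ell^2}\Big).
\]
For $\ell=2$, one third of the primitive vectors have even norm, and the total is $\frac8{27}+\frac6{27}+\frac2{27}=\frac{16}{27}$.

Apply part (i) to the conditions at the primes $\ell\le L$. By part (ii), only $O(L^{-1}X^2\log^3X)$ tuples fail to be reduced at some larger prime. Letting $X\to\infty$ and then $L\to\infty$, the number of reduced black holes is asymptotic to
\[
\frac{27}{4\pi}\cdot\frac{16}{27}\,C_{\rm W}X^2\log^3X=\frac4\pi\,C_{\rm W}X^2\log^3X .
\]
If a reduced black hole has $t=0$, then $A_j\mid m_j$ for all $j$. Hence $A_2=A_3=1$ and $n=A_1((m_1/A_1)^2+m_2^2+m_3^2)$. There are only $O(X^{3/2})$ such classes. By Theorem \ref{th:W} we may thus divide by $128$, which completes the W row of Table \ref{tb:main}.

\section{The remaining black holes and normalized states}

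\subsection{Biseparable and separable black holes}\label{sec:rest}

An A-BC black hole is $a\otimes M$, where $a$ is primitive and unique up to sign, and $M$ is a nonsingular integer $2\times2$ matrix. There are $\pi^2Y^2/2+O(Y^{3/2})$ such matrices of squared norm at most $Y$. Also $\sum_{a\ \rm primitive}|a|^{-4}=4\zeta(2)G/\zeta(4)=60G/\pi^2$. Summing over $\pm a$ with $Y=X/|a|^2$ gives $15GX^2+O(X^{3/2})$.

For the LU classes we may take $a=\ket0$, after multiplying the second qubit by the Gaussian integer $a$. Then $N_0=N_1$ and $N_2=N_3$, and $(z_0,z_2)$ runs over pairs of Gaussian integers of different norms that are congruent modulo 2. So the classes are the pairs $N>N'$ in $\mathcal S\cup\{0\}$ with $N\equiv N'\pmod4$, and $n=(N+N')/2$. By Landau's theorem, asymptotically $K^2X^2/\log X$ pairs $N>N'$ have $N+N'\le2X$. Since $s\in\mathcal S$ if and only if $2s\in\mathcal S$, the residues $1,2,0$ modulo 4 have proportions $\frac12,\frac14,\frac14$ in $\mathcal S$. The congruence thus contributes the factor $\frac14+\frac1{16}+\frac1{16}=\frac38$. The families B-AC and C-AB are symmetric to this one.

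An A-B-C black hole is $a\otimes a'\otimes a''$, with $a,a'$ primitive up to sign and $a''\ne0$. The numbers of these vectors with squared norm at most $Y$ are asymptotic to $3Y/\pi$, $3Y/\pi$ and $\pi Y$. Partial summation gives $\frac12(3/\pi)^2\pi X\log^2X$ for their products. The LU class depends only on $n$, which runs over $\mathcal S$. This completes the proof of Theorem \ref{th:main}.

\subsection{Normalized states}\label{sec:norm}

Multiplying a state by $\sqrt s$ replaces $(N;P)$ by $(sN;s^2P)$. We call the set of these data, for $s>0$, a ray. Put $\zeta_{\mathcal S}(x)=\sum_{s\in\mathcal S}s^{-x}$.

\begin{theorem}\label{th:norm}
A ray contains the datum of a black hole if and only if it contains a datum with $P\in\mathbb Q(i)$ and every $N_j$ a sum of two rational squares. The values of $n$ for the black holes on the ray then form a set $n_0\mathcal S$. If LU equivalence is taken between normalized states, the numbers of GHZ and W classes in Table \ref{tb:main} are divided by $\zeta_{\mathcal S}(4)$ and $\zeta_{\mathcal S}(2)$, respectively.
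\end{theorem}

\begin{proof}
For the first statement, clear denominators and then take $s=16$, so that row 6 of Table \ref{tb:two} holds.

Next let $(N;P)$ belong to a black hole. If $(sN;s^2P)$ does too, then $s$ is rational and $v_\ell(s)$ is even for $\ell\equiv3\pmod4$. So the odd part of $s$ is $\equiv1\pmod4$. For such $s$, Table \ref{tb:two} depends only on $v_2(s)$, and Theorem \ref{th:mult} imposes a separate condition on each $v_\ell(s)$. The admissible $s$ are closed under multiplication by $\mathcal S$, since we may multiply a qubit by any nonzero Gaussian integer. Taking the least admissible exponent at each prime shows that they form a set $s_0\mathcal S$.

Let $F(X)$ count the $\mathcal G$-orbits of data of black holes in the family with $n\le X$. Let $F^*(X)$ count those that are minimal on their rays. Then $F(X)=\sum_{s\in\mathcal S}F^*(X/s)$. The monoid $\mathcal S$ is freely generated by $2$, the split primes, and the squares of the other primes. M\"obius inversion in $\mathcal S$ and dominated convergence give the stated factors. Mirrors do not occur for W, and affect only $O(X^{7/2})$ GHZ classes.
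\end{proof}

Example 3. The state $\cos\phi\ket{000}+\sin\phi\ket{111}$, with $0<\phi<\pi/4$, has datum $(1,1,1,1;e^{-4i\phi})$. So it is LU equivalent to a normalized black hole if and only if $\tan2\phi$ is rational.

\subsection{Discussion}

LU equivalence preserves the Euclidean norm of the charge vector. It differs from equivalence under the U-duality group $SL(2,\Z)^3$, whose orbits on integer cubes were studied by Bhargava \cite{Bhargava}.

Adding the last three rows of Table \ref{tb:main}, the hyperdeterminant has $(27/4\pi+o(1))X^2\log^3X$ integer zeros with $n\le X$, and almost all of them are W. Eq.~(\ref{W}) parametrizes this quartic by a $\mathbb P^3$-bundle over $(\mathbb P^1)^3$, which has Picard rank four. In the anticanonical height $B=X^2$, the order $B\log^3B$ is the one suggested by Manin's conjecture \cite{FMT}. Our proof gives no explicit error term for the W row.

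\section{Summary}

In this paper, we describe every LU class of STU black holes by the norms and the product of four Gaussian integers. Via factorization in $\Z[i]$, we determine the classes that occur for integer charges and the exact number of black holes in each. For W black holes we give a normal form. Via these results, we obtain asymptotic formulas for the black holes and the LU classes of all six SLOCC families.

\section*{Appendix A. Proof of Lemma \ref{lm:count}}

\subsection*{Spacing}

We use the spacing of the roots of $\nu^2\equiv-1$, an idea due to Fouvry and Iwaniec \cite{FI}. Let $R\ge1$, and consider primitive $a$ with $R/2<A\le R$. By Eq.~(\ref{theta}), $\theta(a)+i/A$ lies in the $SL(2,\Z)$-orbit of $i$, which is uniformly discrete in the hyperbolic plane. A rectangle of width $1/R$ between the heights $1/R$ and $2/R$ has bounded hyperbolic diameter. Hence
\begin{equation}\label{space}
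\#\{a:\theta(a)\in J\}\ll R|J|+1
\end{equation}
for every interval $J$ modulo 1.

The large sieve \cite{Mont} states that $\sum_{|r|\le L}|\sum_{\theta\in E}e^{2\pi ir\theta}|^2\ll(L+R)\#E$ if the points of $E$ are $1/R$-separated modulo 1. By Eq.~(\ref{space}), any set of our vectors splits into $O(1)$ such sets. Its exponential sum $S(r)=\sum_ae^{2\pi ir\theta(a)}$ therefore satisfies
\begin{equation}\label{sieve}
\sum_{|r|\le L}|S(r)|^2\ll(L+R)R .
\end{equation}

\subsection*{An upper bound}

Given $Y>0$ and $R_1,R_2,R_3\ge1$, put
\[
\delta=\big(Y/R_1R_2R_3\big)^{1/2},\qquad M_j=\delta R_j,\qquad\text{so that}\quad\delta\prod_jR_jM_j=Y^2 .
\]
We claim that the dyadic box $R_j/2<A_j\le R_j$ contains $O(Y^2)$ tuples with $n\le Y$.

By Eq.~(\ref{nW}), such tuples have $|t|\ll\delta$ and $1\le|m_j|\ll M_j$. There are $O(R_2R_3M_1M_2M_3)$ choices of $a_2,a_3,m$. If $\delta\ge1$, there are $O(\delta R_1)$ choices of $(a_1,k)$. If $\delta<1$, each $a_1$ allows $O(1)$ values of $k$, and $\theta(a_1)$ lies in one of $|m_1|$ intervals of length $O(\delta/|m_1|)$. By Eq.~(\ref{space}), this leaves $O(\delta R_1+|m_1|)=O(\delta R_1)$ choices. The claim follows.

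A nonempty box has all $M_j\gg1$, and hence all $R_j\ll Y$. So there are $O(Y^2\log^3Y)$ tuples with $n\le Y$ in total.

If $\ell\mid A_j$, then $a_j$ is a nonzero multiple of a Gaussian prime of norm $\ell$, which leaves $O(R_j/\ell)$ choices. If $\ell\mid m_j$, there are $O(M_j/\ell)$ choices of $m_j$. So the conditions $\ell\mid\gcd(A_2,A_3)$ and $\ell\mid\gcd(A_2,m_2)$ each save a factor $\ell^2$ in the count above. By symmetry, this proves (ii).

\subsection*{The asymptotic formula}

Let $\Theta(X)=\sum\exp(-\pi n/X)$, summed over all tuples in the given residue classes. Fix small $\varepsilon,\eta>0$. By the upper bound, the terms with $n>X^{1+\varepsilon}$ contribute $o(1)$, and each dyadic box contributes $O(X^2)$. Define
\[
\mathcal P_\varepsilon=\{x\in\mathbb R^3:\ x_j\ge\varepsilon,\ \ x_1+x_2+x_3-2x_j\le1-2\varepsilon\ \text{ for all } j\}.
\]
The polytope $\mathcal P_0$ is the convex hull of $0$, the three unit vectors and $(1,1,1)$. Its volume is $\frac16+\frac13=\frac12$. Since $n\ge A_1A_2A_3/A_j^2$, the tuples with $n\le X^{1+\varepsilon}$ have $(\log_XA_j)_j\in(1+\varepsilon)\mathcal P_0$.

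Divide the tuples into small boxes $R_j/(1+\eta)<A_j\le R_j$, where the $R_j$ are powers of $1+\eta$. Call a box inner if $(\log_XR_j)_j\in\mathcal P_\varepsilon$. For large $X$, the other tuples with $n\le X^{1+\varepsilon}$ lie in $O(\varepsilon\log^3X)$ dyadic boxes. They contribute $O(\varepsilon X^2\log^3X)$.

In an inner box, replace $A_j$ by $R_j$ in Eq.~(\ref{nW}), keeping $t$ fixed. This changes $n$ by a factor between $(1+\eta)^{-3}$ and $(1+\eta)^3$. So the contribution of the box lies between the values, at $Y=(1+\eta)^{\pm3}X$, of
\[
\Sigma=\sum_{a,m,k}\exp\Big(-\frac{\pi t^2}{\delta^2}-\sum_j\frac{\pi m_j^2}{M_j^2}\Big).
\]
Here $X^\varepsilon\le R_j\le X$ and $M_j\gg X^\varepsilon$. Poisson summation in $k$ gives
\[
\Sigma=\delta\sum_{h\in\Z}\exp(-\pi\delta^2h^2)\prod_jG_j(h),\qquad G_j(h)=\sum_{m_j\ne0}\exp\Big(-\frac{\pi m_j^2}{M_j^2}\Big)S_j(hm_j).
\]
In this formula $m_j$ runs over its residue class, and $S_j$ is the exponential sum over the admissible $a_j$.

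There are asymptotically $6R/\pi$ primitive vectors with $A\le R$, and they are equidistributed among the primitive classes modulo $Q$. The sum of the Gaussian weights in $G_j$ is $M_j/Q+O(1)$. So, uniformly over the inner boxes, the term $h=0$ is
\begin{equation}\label{mainterm}
(\varrho+o(1))\Big(\frac6\pi\cdot\frac\eta{1+\eta}\Big)^3Y^2 .
\end{equation}

For $h\ne0$, note that $\delta^2h^2+m^2/M_j^2\ge2|hm|/R_j$. Let $\tau$ be the divisor function. The Cauchy--Schwarz inequality, the bound $\tau(r)\ll_\varepsilon r^{\varepsilon/2}$ and Eq.~(\ref{sieve}) give
\[
\sum_{h\ne0}\exp(-\pi\delta^2h^2)|G_j(h)|^2\ll M_j\sum_{r\ge1}\tau(r)\exp\Big(-\frac{2\pi r}{R_j}\Big)|S_j(r)|^2\ll_\varepsilon M_jR_j^{2+\varepsilon/2}.
\]
Use this for $j=1,2$, and use the trivial bound $G_3(h)\ll M_3R_3$. By Cauchy--Schwarz again, the terms $h\ne0$ contribute
\[
\ll_\varepsilon\delta M_3R_3(M_1M_2)^{1/2}(R_1R_2)^{1+\varepsilon/4}=Y^2\,\frac{(R_1R_2)^{\varepsilon/4}}{(M_1M_2)^{1/2}}\ll X^{2-\varepsilon/2}.
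\]

There are $(\frac12+O(\varepsilon))(\log X/\log(1+\eta))^3$ inner boxes. Sum Eq.~(\ref{mainterm}) over them, and let $X\to\infty$ and then $\varepsilon,\eta\to0$. We obtain
\[
\Theta(X)\sim\frac{108}{\pi^3}\,\varrho\,X^2\log^3X .
\]
Karamata's Tauberian theorem \cite{Feller} states that, for $w_n\ge0$, the relation $\sum w_ne^{-sn}\sim Cs^{-2}\log^3(1/s)$ as $s\to0^+$ implies $\sum_{n\le X}w_n\sim\frac12CX^2\log^3X$. Here $s=\pi/X$ and $C=108\varrho/\pi$. This proves (i). \qed

\end{document}
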